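\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Schub}{{\mathfrak S}}
\newcommand{\Rich}{{\mathfrak R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\euler}{{\mathcal E}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A positive formula for quiver orbits of all Dynkin types]
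{A positive component formula for \\ quiver orbits of all Dynkin types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a positive formula for the equivariant class of every orbit
  closure of a quiver of type $A$, $D$, or $E$ in any orientation, and
  more generally of every directed orbit of an arbitrary quiver.  The
  class is a sum of products with one factor for each arrow.  Each
  factor is a sum of products of torus weights, indexed by cells in a
  regular subdivision of an explicit Newton polytope.  For a connected
  Dynkin quiver, all factors but at most one are Schubert polynomials,
  and in type $A$ we recover the formula of Buch and Rim\'anyi.  The
  proof counts points over a valued field, and uses the standard
  Poisson structure to show that the cells account for all of them.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a finite quiver with vertex set $Q_0$ and arrow set $Q_1$,
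and write $t(a)$ and $h(a)$ for the tail and head of an arrow $a$.  We
put no restriction on the underlying graph.  Given a dimension vector
$e = (e_i)_{i \in Q_0}$, let $V$ be the space of tuples
$(\phi_a)_{a \in Q_1}$, where $\phi_a$ is a complex
$e_{h(a)} \times e_{t(a)}$ matrix.  The group $G = \prod_i \GL_{e_i}$
acts on $V$ by change of basis.  The closure of an orbit $\mu$ has a
class
\[ [\ov\mu] \in H^*_G(V) \subset H^*_T(V)
   = \Z[\,x^i_p \mid i \in Q_0,\ 1 \leq p \leq e_i\,] \,, \]
where $T$ is the diagonal torus and entry $(p,q)$ of $\phi_a$ has
weight $x^{h(a)}_p - x^{t(a)}_q$.  A formula for $[\ov\mu]$ is called
{\em positive\/} if it is a sum of products of these weights.  Such
expressions exist because $\ov\mu$ has Gr\"obner degenerations, and
the problem is to identify their terms.  Our aim is to do this for
every orbit of every Dynkin quiver.

Type $A$ is well understood.  Following work of Buch and Fulton
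\cite{BF}, Knutson, Miller, and Shimozono \cite{KMS} found positive
formulas for equioriented quivers.  One of them, the {\em component
formula}, is a sum of products of Schubert polynomials.  Buch and
Rim\'anyi \cite{BR} extended it to all orientations.  Their theorem
has since been lifted to $K$-theory by Kinser, Knutson, and Rajchgot
\cite{KKR} and to Chern--Schwartz--MacPherson classes by Elkin
\cite{El}, both in type $A$.  Formulas for all Dynkin types were given
by Knutson and Shimozono \cite{KS}, Buch \cite{Bu}, and Rim\'anyi
\cite{Ri}.  They come from Reineke's resolution \cite{Re} and are not
positive, a drawback pointed out in \cite{KS}.  We know of no earlier
positive formula in type $E$.

Theorem~\ref{T:comp} extends the main theorem of \cite{BR} to the
{\em directed\/} orbits of an arbitrary quiver.  These include all
orbits of Dynkin quivers, as well as all orbits without regular
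summands of tame or wild quivers with no oriented cycles.  The formula
still has one factor for each arrow.  At branch vertices the Schubert
polynomials no longer suffice, and we replace them with a larger
family of positive polynomials, defined by subdividing a polytope.

The proof begins with Reineke's resolution, and separates the arrows
by means of the decomposition of the diagonal of a flag variety into
products of Richardson varieties (cf.~\cite{Br}).  The main work is to
compute the contribution of one arrow.  As in \cite{DFS}, this is a
count of points over a valued field.  We sort these points by the
valuations of their Marsh--Rietsch coordinates \cite{MR}.  The idea of
using these coordinates to count solutions in groups whose sizes are
determinants is due to Hodges and Yin \cite{HY}, who obtained a
positive rule for the ordinary Schubert structure constants; see also
\cite{ST}.  Our count is equivariant.  Its key step is
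Proposition~\ref{P:indep}, which uses the standard Poisson structure
to exclude cancellation among leading terms.

Section~\ref{S:formula} contains the definitions, the formula, and its
comparison with type $A$.  The proofs are completed in
Section~\ref{S:proof}, and Section~\ref{S:open} records what remains
open.

\section{The component formula for directed orbits}
\label{S:formula}

\subsection{Directed orbits}

An orbit $\mu \subset V$ is {\em directed\/} if its representations
are isomorphic to a direct sum $M_1 \oplus \dots \oplus M_r$ such that
\begin{equation} \label{E:directed}
  \Ext^1(M_k,M_j) = 0 \ \text{ for } j \leq k \,, \qquad
  \Hom(M_j,M_k) = 0 \ \text{ for } j < k \,.
\end{equation}
Every orbit of a Dynkin quiver is directed: list the isotypic summands
in an order opposite to the arrows of the Auslander--Reiten quiver
\cite{Re}.  The same recipe applies to any direct sum of preprojective
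and preinjective representations of a quiver without oriented cycles
\cite[Ch.~VIII]{ASS}.

We fix a directed orbit with such a decomposition, and call
$1,\dots,r$ the {\em colors}.  For each vertex $i$, let
$\kappa_i : \{1,\dots,e_i\} \to \{1,\dots,r\}$ be the weakly
increasing function that takes the value $j$ exactly $\dim (M_j)_i$
times.  To an arrow $a$ we attach the set of matrix positions
\[ \lambda_a = \{ (p,q) \mid
   \kappa_{h(a)}(p) \leq \kappa_{t(a)}(q) \} \,. \]

\subsection{Lace diagrams}

Let $W_i$ be the set of permutations $u \in S_{e_i}$ with
$u(p) < u(p+1)$ whenever $\kappa_i(p) = \kappa_i(p+1)$.  One may think
of $u$ as a column of $e_i$ dots in which dot $u(p)$ has color
$\kappa_i(p)$.  In the Bruhat order, $W_i$ has a least element $1$ and
a greatest element $u_i^{\max}$.

Every arrow has two {\em ends}, located at its head and its tail.  At
each vertex we fix a total order on the ends located there.  A
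{\em colored lace diagram\/} is a choice, for each vertex $i$, of a
chain
\[ 1 = u_0 \leq u_1 \leq \dots \leq u_k = u_i^{\max} \]
in $W_i$, where $k$ is the number of ends at $i$.  The $j$th of these
ends is labeled by the interval $[u_{j-1},u_j]$.  We write $I_a$ and
$J_a$ for the labels of the head and the tail of $a$.  Thus there is
nothing to choose at a leaf, a vertex of valence two carries one
colored column, and a vertex of valence three carries two comparable
columns.

\subsection{Richardson polynomials} \label{S:rich}

We call the positions of an $m \times n$ matrix {\em boxes}.  A
{\em shape\/} is a set $\lambda$ of boxes that is closed under moving
up and to the right; each $\lambda_a$ is a shape.  Given a shape
$\lambda$ with $N$ boxes and Bruhat intervals $I$ in $S_m$ and $J$ in
$S_n$, we will define a polynomial in $x = (x_1,\dots,x_m)$ and
$y = (y_1,\dots,y_n)$.  Matrix units are denoted by $E_{ij}$.

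Write $I = [u,v]$ and choose a reduced word
$v = s_{i_1} \cdots s_{i_l}$.  Set $u^{(l)} = u$, and let $u^{(k-1)}$
be the shorter of $u^{(k)}$ and $u^{(k)} s_{i_k}$.  Let $g_k$ be the
permutation matrix of $s_{i_k}$ if $u^{(k-1)} \neq u^{(k)}$.
Otherwise let $g_k = 1 + z E_{i_k+1,i_k}$, where $z$ is a new
variable.  Put $g = g_1 \cdots g_l$, and construct an $n \times n$
matrix $g'$ from $J$ in the same way.  Number the variables of $g$ and
then those of $g'$ from left to right as $z_1,\dots,z_d$.  For each
set $D$ of $N$ boxes we obtain a polynomial, well defined up to sign,
\[ \Delta_D = \det\big( g_{pi}\, ({g'}^{-1})_{jq}
   \big)_{(p,q) \in D,\ (i,j) \in \lambda}
   \ \in\ \Z[z_1,\dots,z_d] \,. \]
Let $\cA$ be the finite set of pairs $(\alpha,D)$ for which the
monomial $z^\alpha$ occurs in $\Delta_D$.

Choose real numbers $\eta_{pq}$ that are linearly independent over
$\Q$ and satisfy
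\begin{equation} \label{E:heights}
  |\eta_{pq} - pq| < 1/4 \,,
\end{equation}
and set $\eta(D) = \sum_{b \in D} \eta_b$.  For $\tau \in \R^d$, the
{\em cell\/} $C_\tau \subset \cA$ consists of the pairs that minimize
$\tau \cdot \alpha - \eta(D)$.  These are the cells of the regular
subdivision obtained by lifting the exponents $\alpha$ to the heights
$-\eta(D)$.

A cell $C$ is {\em admissible\/} if there are $N$ disjoint non-empty
sets of boxes, containing $N+d$ boxes in total, such that
$(\alpha,D) \mapsto D$ is a bijection from $C$ to the collection of
all sets formed by choosing one box from each of them.  We call these
$N$ sets the {\em blocks\/} of $C$.  The boxes outside the blocks are
the {\em crosses\/} of $C$.

Let $C = C_\tau$ be admissible and fix $(\alpha,D) \in C$.  If
$c \notin D$ is in the same block as $b \in D$, then $C$ contains a
unique pair of the form $(\alpha + \beta_c, D - b + c)$, and
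\[ \tau \cdot \beta_c = \eta_c - \eta_b \,. \]
The $d$ numbers on the right are linearly independent over $\Q$.  It
follows that the vectors $\beta_c$ form a basis of $\Q^d$, that $C$
determines $\tau$, and that $\tau_1,\dots,\tau_d$ are linearly
independent over $\Q$.  The {\em multiplicity\/} of $C$ is the
positive integer $m(C) = |\det(\beta_c)|$.  It does not depend on $D$,
since it is the index in $\sum \Z\tau_k$ of the group generated by the
differences $\eta_c - \eta_b$ within blocks.  We define the
{\em Richardson polynomial\/}
\begin{equation} \label{E:rich}
  \Rich^{I,J}_\lambda(x;y) = \sum_{C \text{ admissible}} m(C)
  \prod_{(p,q) \text{ a cross of } C} (x_p - y_q) \,.
\end{equation}
Theorem~\ref{T:arrow} will show that it is independent of the reduced
words and of $\eta$.

\begin{example}
  Let $m=n=2$, $\lambda = \{(1,2)\}$, and $I = J = [1,s_1]$.  Then
  $\Delta_{11} = -z_2$, $\Delta_{12} = 1$, $\Delta_{21} = -z_1z_2$,
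  and $\Delta_{22} = z_1$.  The exponents form a unit square, which is
  cut along the diagonal joining the exponents of $\Delta_{11}$ and
  $\Delta_{22}$.  The admissible cells are the two triangles.  Each
  has one block, one cross, and multiplicity one, so
  $\Rich^{I,J}_\lambda = (x_1-y_2) + (x_2-y_1)$.
\end{example}

\subsection{Statement of the formula}

Write $x^i = (x^i_1,\dots,x^i_{e_i})$.

\begin{thm} \label{T:comp}
  Let $Q$ be any quiver and let $\mu \subset V$ be a directed orbit.
  Then
  \begin{equation} \label{E:comp}
    [\ov\mu] = \sum \ \prod_{a \in Q_1}
    \Rich^{I_a,J_a}_{\lambda_a}(x^{h(a)};x^{t(a)}) \,,
  \end{equation}
  where the sum is over all colored lace diagrams.  In particular,
  this is a positive formula for every orbit closure of a quiver of
  type $A_n$, $D_n$, $E_6$, $E_7$, or $E_8$.
\end{thm}

\subsection{Relation to Schubert polynomials}

Let $\Schub_w(x;y)$ be the double Schubert polynomial, normalized as
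in \cite{BR}, and let $\wt x = (x_m,\dots,x_1)$.  For each shape
$\lambda$ there is a dominant permutation $w_\lambda$ with
$\Schub_{w_\lambda}(\wt x;y) = \prod_{(p,q) \notin \lambda}(x_p-y_q)$.
The next statement is proved in Section~\ref{S:final}.

\begin{prop} \label{P:schub}
  {\rm(a)} Let $v \in S_m$ and $v' \in S_n$, and set
  $w = v' w_\lambda w_0 v^{-1} w_0$, where $w_0$ is the longest
  element of $S_m$.  Then $\Rich^{[1,v],[1,v']}_\lambda(x;y)$ equals
  $\Schub_w(\wt x;y)$ if
  $\ell(w) = \ell(w_\lambda) - \ell(v) - \ell(v')$, and is zero
  otherwise.

  {\rm(b)} For $u \in W_i$, let $u^* \in W_i$ be the colored column
  obtained by turning $u$ upside down.  A factor of \eqref{E:comp} is
  unchanged if a label $[u,u_i^{\max}]$ is replaced by $[1,u^*]$ and
  the variables at that end are reversed.
\end{prop}

\begin{cor}
  If $Q$ has type $D$ or $E$, then all factors of a non-zero term of
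  \eqref{E:comp} are Schubert polynomials, except possibly the factor
  of the middle arrow at the branch vertex.  If $Q$ has type $A$, and
  at each vertex the arrow on the right is ordered first, then the
  non-zero terms of \eqref{E:comp} are exactly the terms of
  \cite[Thm.~1]{BR}.
\end{cor}
\begin{proof}
  Proposition~\ref{P:schub} covers every arrow each of whose ends is
  first or last at its vertex.  In type $A$ it gives factors
  $\Schub_w(x^{h(a)};x^{t(a)})$ for rightward arrows and
  $\Schub_w(\wt x^{h(a)};\wt x^{t(a)})$ for leftward arrows, as in
  \cite{BR}.  The two formulas then have the same terms because
  products of this form are linearly independent.  To see this, note
  that the variables of a leaf occur in only one factor.  The possible
  factors are independent over the polynomials in the other variables,
  as their parts of top degree in the leaf variables are single
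  Schubert polynomials up to sign.  Now remove the leaf and use
  induction.
\end{proof}

\begin{example}
  The exceptional factor cannot be avoided.  Let $Q$ have type $D_4$
  with all arrows pointing inward, and let $\mu$ consist of the
  triples of parallel non-zero vectors in $\C^2$.  Here $M_1$ has
  dimension one at all vertices, and $M_2$ is the simple
  representation at the center.  There are three colored lace
  diagrams, and
  \[ [\ov\mu] = (x_2-y_1)(x_2-y_2) + (x_2-y_1)(x_1-y_3)
     + (x_1-y_2)(x_1-y_3) \,, \]
  where $y_1,y_2,y_3$ are the variables of the leaves.  Suppose this
  were an integer combination of products of three Schubert
  polynomials, with an order of $x_1,x_2$ fixed for each arrow.  By
  symmetry we may assume that $x_1$ comes first for the first two
  arrows.  Setting $y_1 = y_2 = x_1$ would then leave a multiple of
  $(x_1-y_3)(x_2-y_3)$, whereas it leaves $(x_2-x_1)(x_2-y_3)$.
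\end{example}

\section{Proof of the main theorem}
\label{S:proof}

\subsection{Reduction to a single arrow}

Let $B$ and $B^-$ be the groups of invertible upper and lower
triangular matrices, and set $\Fl(m) = \GL_m/B$.  For $I = [u,v]$, the
Richardson variety $X_I \subset \Fl(m)$ is the closure of
$B^-uB/B \cap BvB/B$.  It is irreducible of dimension
$\ell(v)-\ell(u)$.  With the notation of Section~\ref{S:rich}, put
$X = X_I \times X_J$.  By \cite[Lemma~3.5 and Prop.~5.2]{MR}, the map
$z \mapsto (gB,g'B)$ is an isomorphism from $(\C^*)^d$ onto a dense
open subset of the product of these intersections of cells.  (The
signed permutation matrices used in \cite{MR} only change the signs of
some variables.)  We call this subset the {\em chart}.

Let $\Mat$ be the space of $m \times n$ matrices, and let
$Z \subset \Mat$ consist of those supported on $\lambda$.  Since
$\lambda$ is a shape, the subspace $Z_F = g Z {g'}^{-1}$ depends only
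on the point $F = (gB,g'B)$ of $\Fl(m) \times \Fl(n)$.  On the chart,
its Pl\"ucker coordinates are the polynomials $\Delta_D$.  The bundle
with fibers $\Mat/Z_F$ has Euler class
\[ \euler_\lambda = \prod_{(p,q) \notin \lambda}
   (\zeta_p - \zeta'_q) \,, \]
where $\zeta_p$ and $\zeta'_q$ are the equivariant Chern classes of
the successive quotients of the two tautological flags.  The variety
\[ \cZ = \{ (F,\phi) \in X \times \Mat \mid \phi \in Z_F \} \]
is irreducible of dimension $N+d$.  Its projection
$\rho : \cZ \to \Mat$ is proper, and
$\rho_*[\cZ] = \int_X \euler_\lambda$ in $\Z[x,y]$.

\begin{lemma} \label{L:split}
  For a directed orbit $\mu$ we have
  $[\ov\mu] = \sum \prod_a \int_{X_{I_a} \times X_{J_a}}
  \euler_{\lambda_a}$, where the sum is over all colored lace
  diagrams.
\end{lemma}
\begin{proof}
  We first recall Reineke's argument.  Let $\Fl_i$ be the variety of
  flags $0 = F_0 \subset \dots \subset F_r = \C^{e_i}$ with
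  $\dim F_j/F_{j-1} = \dim (M_j)_i$.  The pairs $(F_\bullet,\phi)$ for
  which $F_\bullet$ is a flag of subrepresentations of $\phi \in V$
  form a vector bundle over $\prod \Fl_i$.  Each $M_j$ has an open
  orbit because $\Ext^1(M_j,M_j) = 0$, so $F_j/F_{j-1} \cong M_j$ for
  all $j$ on a dense open subset of this bundle.  On this subset the
  flag splits by \eqref{E:directed}, so $\phi \in \mu$.  If
  $F_\bullet$ and $F'_\bullet$ are two such flags for the same $\phi$,
  then $\Hom(F_j,\phi/F'_j) = 0$, so they are equal.  The bundle
  therefore maps properly and birationally onto $\ov\mu$, and
  \begin{equation} \label{E:reineke}
    [\ov\mu] = \int_{\prod \Fl_i} \ \prod_a \euler_{\lambda_a} \,.
  \end{equation}

  For $u,v \in W_i$, let $\Omega^u$ and $\Omega_v$ be the closures of
  the $B^-$-orbit of $u$ and the $B$-orbit of $v$ in $\Fl_i$.  Their
  equivariant classes form dual bases, and
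  $[\Omega^u][\Omega_v] = [\Omega^u \cap \Omega_v]$; see \cite{AF}.
  Any equivariant class $f$ therefore satisfies
  $f \cdot [\Omega^u] = \sum_{v \geq u}
  \big(\int_{\Omega^u \cap \Omega_v} f\big) [\Omega^v]$.  Since
  $[\Omega^1] = 1$ and $\Omega_{u_i^{\max}} = \Fl_i$, iteration gives
  \[ \int_{\Fl_i} f_1 \cdots f_k =
     \sum_{1 = u_0 \leq \dots \leq u_k = u_i^{\max}} \ \prod_{j=1}^k
     \int_{\Omega^{u_{j-1}} \cap \Omega_{u_j}} f_j \,. \]
  Each $\euler_{\lambda_a}$ is a sum of products of a class on
  $\Fl_{h(a)}$ and a class on $\Fl_{t(a)}$.  We may thus apply this
  identity to \eqref{E:reineke} at every vertex, with one class $f_j$
  for each end.  Finally, $X_{[u,v]}$ maps birationally onto
  $\Omega^u \cap \Omega_v$, since $u$ and $v$ are minimal coset
  representatives.
\end{proof}

It remains to establish the following identity for one arrow.

\begin{thm} \label{T:arrow}
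  For every shape $\lambda$ and all Bruhat intervals $I$ and $J$ we
  have
  $\int_{X_I \times X_J} \euler_\lambda = \Rich^{I,J}_\lambda(x;y)$.
\end{thm}

\subsection{Counting points over a valued field}

Let $L$ be the field of Hahn series $\sum c_\gamma \epsilon^\gamma$
with complex coefficients and well-ordered sets of real exponents.  It
is algebraically closed.  The least exponent defines a valuation $\nu$
on $L$, with $\nu(0) = \infty$.  The valuation ring $\cO$ is Henselian
with residue field $\C$.

Let $S$ be a set of $N+d$ boxes.  An {\em $S$-solution\/} is a point
$(F,\phi) \in \cZ(L)$ such that
\begin{equation} \label{E:solution}
  \phi_b = \epsilon^{\eta_b} \ \text{ for } b \in S \,, \qquad
  \nu(\phi_b) > \eta_b \ \text{ for } b \notin S \,.
\end{equation}
The elements $\epsilon^{\eta_b}$ are algebraically independent over
$\C$, so an $S$-solution lies over the generic point of $\cZ$.  In
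particular $F$ belongs to the chart and has coordinates
$z \in (L^*)^d$.  By {\em rescaling\/} we will mean dividing each
coordinate $\phi_b$ by $\epsilon^{\eta_b}$.  The next lemma is a
variant of \cite[Thm.~2.2]{DFS}.

\begin{lemma} \label{L:count}
  The number $n_S$ of $S$-solutions is finite, and
  \[ \rho_*[\cZ] = \sum_{|S| = N+d} n_S
     \prod_{(p,q) \notin S} (x_p-y_q) \,. \]
\end{lemma}
\begin{proof}
  The image $Y = \rho(\cZ)$ is a closed irreducible cone.  If
  $\dim Y < N+d$, then both sides vanish.  Otherwise
  $\rho_*[\cZ] = \deg(\rho) [Y]$, and each point of $Y(L)$ that
  satisfies \eqref{E:solution} is generic and has $\deg(\rho)$
  preimages.  It is therefore enough to prove the corresponding
  statement for $Y$.

  Let $\cY$ be the closure of the rescaled variety $Y_L$ in affine
  space over $\cO$.  It is flat and finitely presented over $\cO$, and
  its special fiber $Y_0$ is defined by the terms of least
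  $\eta$-weight of the polynomials vanishing on $Y$
  \cite[\S\S4--5]{Gu}.  These terms are monomials, and $Y_0$ has the
  same multigraded Hilbert series as $Y$.  Hence
  $[Y] = \sum_S m_S \prod_{(p,q) \notin S}(x_p-y_q)$, where $m_S$ is
  the multiplicity of $Y_0$ along the coordinate subspace $\C^S$
  \cite[Ch.~8]{MS}.

  Let $o$ be the complex point with coordinates $1$ on $S$ and $0$
  elsewhere.  Any rescaled point satisfying \eqref{E:solution} reduces
  to $o$.  Where the coordinates in $S$ are invertible, $Y_0$ is the
  product of $(\C^*)^S$ with a monomial scheme of length $m_S$
  supported at the origin.  If $m_S = 0$, there are thus no such
  points.  Otherwise the functions $\phi_b - 1$ for $b \in S$ form a
  regular sequence on $Y_0$ at $o$, with quotient of length $m_S$.
  The subscheme of $\cY$ that they define is then flat and
  quasi-finite at $o$ \cite[11.3.8]{EGA}.  Since $\cO$ is Henselian,
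  its local ring at $o$ is finite over $\cO$ \cite[18.5.11]{EGA},
  hence free of rank $m_S$.  The generic fiber of this local scheme is
  open in a geometric generic fiber of $Y \to \C^S$, so it is reduced.
  It consists of $m_S$ points, which are exactly the rescaled points
  of $Y(L)$ satisfying \eqref{E:solution}.
\end{proof}

\subsection{The Poisson structure}

The group $\GL_m \times \GL_n$ acts on $\Fl(m) \times \Fl(n)$, and on
$\Mat$ by $(g,g').\phi = g\phi {g'}^{-1}$.  Let $\mathfrak g$ be its
Lie algebra.  For $\xi$ in $\mathfrak g$ or in
$\bigwedge^2 \mathfrak g$, we write $\xi F$ and $\xi\phi$ for the
induced tangent vectors or bivectors at $F$ and $\phi$.  Set
\[ \pi = \pi_m + \pi_n \in \textstyle\bigwedge^2 \mathfrak g \,,
   \qquad \text{where } \
   \pi_m = \sum_{1 \leq i < k \leq m} E_{ik} \wedge E_{ki} \,. \]

Moving a diagonal matrix through the product $g_1 \cdots g_l$ shows
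that the torus scales each coordinate $z_k$ of the chart by a root
$\gamma_k$.  With $\delta_k = z_k\, \partial/\partial z_k$, this means
that
\begin{equation} \label{E:torus}
  HF = \sum_k \gamma_k(H)\, \delta_k
\end{equation}
for diagonal $H \in \mathfrak g$.  We use the standard inner product
on weights, for which $(\gamma_k,\gamma_k) = 2$.  The following
computation is of a familiar kind \cite{GY,EL}.

\begin{lemma} \label{L:poisson}
  On the chart we have
  $\pi F = \sum_{k<l} (\gamma_k,\gamma_l)\, \delta_k \wedge \delta_l$.
\end{lemma}
\begin{proof}
  Roots of $\GL_m$ are orthogonal to roots of $\GL_n$, so we may treat
  $X_I$ and $\pi = \pi_m$ alone.  For a given $i$, put
  $E^+ = E_{i,i+1}$, $E^- = E_{i+1,i}$, and
  $H = E_{ii} - E_{i+1,i+1}$.  The element $\pi - E^+ \wedge E^-$ is
  invariant under the copy of $\GL_2$ in rows $i$ and $i+1$, so
  \begin{equation} \label{E:ad}
    \Ad(1 - zE^\pm)\pi = \pi - z\, E^\pm \wedge H \,, \qquad
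    \Ad(s_i)\pi = \pi - 2\, E^+ \wedge E^- \,.
  \end{equation}
  The torus fixes $\pi$, and together with the elements
  $1 - zE_{i,i+1}$ it generates $B$.  It follows that
  $\Ad(b)\pi - \pi \in \bigwedge^2 \operatorname{Lie}(B)$ for all
  $b \in B$.  Furthermore $\pi F = 0$ at a coordinate flag $F$, since
  one of $E_{ik}$ and $E_{ki}$ preserves it.  Thus $\pi F$ is always
  tangent to the $B$-orbit of $F$, and likewise to its $B^-$-orbit.
  These orbits meet transversally, so $\pi F$ is tangent to their
  intersection.

  We now use induction on the length of the reduced word, the empty
  word being clear.  Write $F = g_1 F'$ and $i = i_1$.  The product
  $g_2 \cdots g_l$ is the matrix attached to an interval $I'$ with top
  element $v' = s_i v$, and $F'$ is in the chart of $X_{I'}$.  The
  bivector $\pi F$ is the translate by $g_1$ of
  $(\Ad(g_1^{-1})\pi)F'$.

  If $g_1 = 1 + z_1E^-$, then \eqref{E:ad} adds the term
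  $-(z_1E^-F') \wedge HF'$ to $\pi F'$.  Since
  $\gamma_l(H) = -(\gamma_1,\gamma_l)$, this term translates to
  $\sum_{l>1} (\gamma_1,\gamma_l)\, \delta_1 \wedge \delta_l$, as
  required.

  If $g_1 = s_i$, then $g_1$ identifies the two charts and preserves
  the inner products of the weights.  We must show that
  $E^+F' \wedge E^-F' = 0$.  By \eqref{E:ad} and the first paragraph,
  this bivector is tangent to $X_{I'}$.  If it were non-zero, then
  $E^-F'$ would be tangent to $Bv'B/B$.  This is impossible: since
  $s_iv' > v'$, the orbit of $F'$ under the group with Lie algebra
  $\operatorname{Lie}(B) + \C E^-$ has dimension $\ell(v')+1$.
\end{proof}

The next result is the only place where \eqref{E:heights} is used.

\begin{prop} \label{P:indep}
  If $(F,\phi)$ is an $S$-solution, then the numbers
  $\tau_k = \nu(z_k)$ are linearly independent over $\Q$.
\end{prop}
\begin{proof}
  The functions $\phi_b$ for $b \in S$ form a transcendence basis of
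  $\C(\cZ)$.  In the cotangent space of $\cZ$ at $(F,\phi)$ we can
  therefore write
  \begin{equation} \label{E:dlog}
    \frac{dz_k}{z_k} = \sum_{b \in S} c_{kb}\, \frac{d\phi_b}{\phi_b}
  \end{equation}
  with $c_{kb} \in L$.  For $b \in S$, choose a $\Q$-linear map
  $\theta_b : \R \to \Q$ that sends $\eta_b$ to $1$ and all other
  $\eta_c$ to $0$.  Then
  $\sum c_\gamma \epsilon^\gamma \mapsto
  \sum \theta_b(\gamma) c_\gamma \epsilon^\gamma$ is a $\C$-derivation
  $\Theta_b$ of $L$.  Applied to the coordinates of $(F,\phi)$, it
  gives a tangent vector to $\cZ$.  Evaluating \eqref{E:dlog} on this
  vector yields $c_{kb} = \Theta_b(z_k)/z_k$.  Hence
  \begin{equation} \label{E:residue}
    c_{kb} \in \cO \,, \ \text{ with residue } \theta_b(\tau_k) \,.
  \end{equation}

  Regard the right hand side of \eqref{E:dlog} as a linear form
  $\omega_k$ on $\Mat \otimes L$.  The variety $\cZ$ is the
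  restriction to $X$ of a $\GL_m \times \GL_n$-stable bundle over
  $\Fl(m) \times \Fl(n)$.  So if $\xi \in \mathfrak g \otimes L$ and
  $\xi F$ is tangent to $X$, then $(\xi F,\xi\phi)$ is tangent to
  $\cZ$, and $\omega_k(\xi\phi) = dz_k(\xi F)/z_k$.  In particular
  $\omega_k(\xi\phi) = 0$ when $\xi F = 0$.  The rule
  $\xi F \mapsto \omega_k(\xi\phi)$ thus defines a covector on
  $\Fl(m) \times \Fl(n)$ at $F$ that restricts to $dz_k/z_k$ on $X$.
  From \eqref{E:torus} and Lemma~\ref{L:poisson} we obtain
  \begin{equation} \label{E:pair}
    \omega_k(H\phi) = \gamma_k(H) \,, \qquad
    \langle \omega_k \wedge \omega_l, \pi\phi \rangle
    = \sgn(l-k)\,(\gamma_k,\gamma_l) \,.
  \end{equation}

  On the other hand, the definition of $\pi$ gives
  \[ \Big\langle \frac{d\phi_{pq}}{\phi_{pq}} \wedge
     \frac{d\phi_{p'q'}}{\phi_{p'q'}} ,\ \pi\phi \Big\rangle
     = \big(\sgn(p'-p) - \sgn(q'-q)\big)\,
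     \frac{\phi_{pq'}\,\phi_{p'q}}{\phi_{pq}\,\phi_{p'q'}} \]
  for boxes $(p,q)$ and $(p',q')$ in $S$.  This element belongs to
  $\cO$.  Indeed, it is zero if $(p'-p)(q'-q) > 0$, and it is an
  integer if the boxes share a row or column.  In the remaining case,
  \eqref{E:solution} and \eqref{E:heights} show that its valuation is
  at least
  \[ \eta_{pq'} + \eta_{p'q} - \eta_{pq} - \eta_{p'q'}
     > -(p'-p)(q'-q) - 1 \geq 0 \,. \]
  Also $d\phi_b(H\phi)/\phi_b \in \C$ for each diagonal
  $H \in \mathfrak g$.

  Suppose now that $\sum n_k \tau_k = 0$ with $n_k \in \Q$, and set
  $\omega = \sum n_k \omega_k$.  By \eqref{E:residue}, the
  coefficients of $\omega$ with respect to the forms $d\phi_b/\phi_b$
  lie in the maximal ideal of $\cO$, and those of $\omega_l$ lie in
  $\cO$.  So $\omega(H\phi)$ and
  $\langle \omega \wedge \omega_l, \pi\phi \rangle$ lie in the maximal
  ideal.  They are complex numbers by \eqref{E:pair}, so they vanish.
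  For every $l$ we deduce that
  \[ \sum_k n_k (\gamma_k,\gamma_l) = 0 \qquad \text{and} \qquad
     \sum_k n_k \sgn(l-k) (\gamma_k,\gamma_l) = 0 \,. \]
  The sum of these equations is
  $2n_l + 2\sum_{k<l} n_k (\gamma_k,\gamma_l) = 0$, and induction on
  $l$ shows that all $n_l$ are zero.
\end{proof}

\subsection{Proof of the formula} \label{S:final}

\begin{proof}[Proof of Theorem~\ref{T:arrow}]
  By Lemma~\ref{L:count}, we must show that $n_S$ is the sum of $m(C)$
  over the admissible cells whose blocks have union $S$.

  Consider a point $F$ of the chart, with coordinates
  $z \in (L^*)^d$, for which the numbers $\tau_k = \nu(z_k)$ are
  linearly independent over $\Q$.  The rescaled subspace $Z_F$ has
  Pl\"ucker coordinates $\Delta'_D = \epsilon^{-\eta(D)} \Delta_D(z)$.
  Distinct monomials in $z$ have distinct valuations.  So each set $D$
  occurs at most once in $C_\tau$, and it occurs exactly when
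  $\nu(\Delta'_D)$ is minimal.  Fix such a set $D$.  By Cramer's rule,
  the rescaled subspace is the row space of a matrix $A$ with rows
  indexed by $D$, whose columns in $D$ form the identity matrix and
  whose other entries are
  \[ A_{bc} = \pm \Delta'_{D-b+c} / \Delta'_D \ \in \cO \,. \]
  The non-zero maximal minors of the reduction $\ov A$ are those
  indexed by the sets that occur in $C_\tau$.

  Let $(F,\phi)$ be an $S$-solution.  The previous paragraph applies
  by Proposition~\ref{P:indep}.  The rescaled matrix $\phi$ is an
  $\cO$-linear combination of the rows of $A$, so the columns of
  $\ov A$ indexed by $S$ are non-zero.  Form a graph on the non-zero
  columns of $\ov A$ by joining $b \in D$ to $c \notin D$ when
  $\ov A_{bc} \neq 0$.  It has at least $N+d$ vertices, and at most
  $N$ components since every component meets $D$.  The differences
  $\eta_c - \eta_b$ along its edges span a $\Q$-vector space whose
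  dimension is the number of vertices minus the number of components.
  These differences lie in $\sum \Z\tau_k$, because both $D$ and
  $D-b+c$ occur in $C_\tau$, so this dimension is at most $d$.  It
  follows that the vertex set is $S$ and that each component contains
  exactly one element of $D$.  In other words, the supports of the
  rows of $\ov A$ partition $S$.  Therefore $C_\tau$ is admissible,
  with these supports as its blocks.

  Conversely, let $C$ be an admissible cell whose blocks have union
  $S$.  We saw in Section~\ref{S:rich} that $C = C_\tau$ for a unique
  $\tau$, whose coordinates are linearly independent over $\Q$.  It
  remains to count the $S$-solutions with $\nu(z) = \tau$.  Write
  $z_k = \epsilon^{\tau_k} \sigma_k$ with unknown units
  $\sigma_k \in \cO^*$.  Since $D \subset S$, the rescaled matrix
  $\phi$ must be the sum of the rows of $A$.  After division by a
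  common power of $\epsilon$, each $\Delta'_{D'}$ is a polynomial in
  $\sigma$ over $\cO$.  Its reduction is a non-zero multiple of
  $\sigma^{\alpha'}$ if $(\alpha',D') \in C$, and is zero if $D'$ does
  not occur in $C$.  The inequalities in \eqref{E:solution} therefore
  hold automatically.  The remaining conditions are the $d$ equations
  $\sum_b A_{bc} = 1$ for $c \in S \smallsetminus D$, which reduce to
  \[ k_c\, \ov\sigma^{\,\beta_c} = 1 \,, \qquad
     \text{with constants } k_c \in \C^* \,. \]
  This system has exactly $|\det(\beta_c)| = m(C)$ solutions in
  $(\C^*)^d$, and its Jacobian is invertible at each of them.  By
  Hensel's lemma, each lifts to a unique solution in $(\cO^*)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:comp}]
  Apply Theorem~\ref{T:arrow} to each factor in Lemma~\ref{L:split}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:schub}]
  Integration over a Schubert variety is given by divided differences,
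  $\int_{X_{[1,v]}} f(\zeta) = (-1)^{\ell(v)} (\partial_v f)(x)$; see
  \cite{AF}.  We apply this to
  $\euler_\lambda = \Schub_{w_\lambda}(\wt\zeta;\zeta')$.  The
  operator $-\partial_{x_i,x_{i+1}}$ sends $\Schub_w(\wt x;y)$ to
  $\Schub_{ws_{m-i}}(\wt x;y)$, and $-\partial_{y_j,y_{j+1}}$ sends it
  to $\Schub_{s_jw}(\wt x;y)$, provided that the length drops.
  Otherwise they give zero.  Part (a) now follows from
  Theorem~\ref{T:arrow}.  For part (b), compute the integral on
  $\Fl_i$ as in Lemma~\ref{L:split}, and use that $\Omega^u$ is the
  translate of $\Omega_{u^*}$ by the longest permutation.
\end{proof}

\begin{remark}
  Condition \eqref{E:directed} was used only to obtain
  \eqref{E:reineke}.  For any sequence of dimension vectors of any
  quiver, the right hand side of \eqref{E:comp} computes the integral
  in \eqref{E:reineke}.  This integral is the product of the
  corresponding fundamental classes in the cohomological Hall algebra
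  (cf.~\cite{Ri}), so we have a positive formula for all such
  products.
\end{remark}

\section{Open questions}
\label{S:open}

Every term of \eqref{E:rich} is positive, but the set $\cA$ is found
by expanding the determinants $\Delta_D$, and signs can occur in this
expansion.  We do not have a description of the admissible cells by
local rules, and we do not claim that they can be recognized in
polynomial time.  Such a description would include a rule for all
Schubert structure constants: if $m=n$, $\lambda$ is the upper
triangular shape, and $J = [1,v']$, then $\Rich^{I,J}_\lambda$ is the
integral of $\Schub_{v'w_0}(\wt\zeta;y)$ over the arbitrary Richardson
variety $X_I$.  These integrals are the triple structure constants
whose positivity was proved by Gao and Xiong \cite{GX}.  In degree
zero they are the constants treated in \cite{HY,ST}.

Our results concern cohomology only.  We leave open whether the
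admissible cells and their faces also give an alternating formula for
the Grothendieck class of $\ov\mu$, which would extend the
$K$-theoretic component formula of \cite{KKR} to all Dynkin types.

\end{document}
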